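\documentclass[a4paper,10pt,english]{smfart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{smfthm}
\theoremstyle{plain}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dpr}{d_{\mathrm{pr}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Threshold of instability for the Gross-Pitaevski equation]{The sharp threshold of geometric and projective instability for the Gross-Pitaevski equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\begin{abstract}
We find the necessary and sufficient condition, on the coupling constant and on the time, for the semiclassical Gross-Pitaevski equation in $\R^3$ to be unstable in the $L^2$ distance and in the projective distance. At weak coupling the instability builds up over many passages through a focus, which we describe by the continuous resonant equation. We also construct exponentially unstable standing waves which concentrate on circles.
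\end{abstract}

\maketitle
\mainmatter

\section{Introduction}
Our subject is the Cauchy problem for
\begin{equation}\label{GP}
ih\partial_t u+h^2\Delta u-|x|^2u=a_hh^2|u|^2u,\qquad (t,x)\in\R^{1+3},
\end{equation}
a model for trapped Bose-Einstein condensates. The parameter $h\in(0,1]$ tends to $0$, possibly along a sequence. The coupling constant $a_h\neq0$ has a fixed sign $\iota\in\{-1,1\}$, and its size is arbitrary.

The equation is $L^2$-supercritical. If the data are only bounded in $L^2$, a scaling argument \cite{CCT} gives instability for every $a_h$ and on every time interval. We therefore work with semiclassical data, that is, with data in
$$B_h(R)=\{f:\ \|(1+H_h)f\|_{L^2}\le R\},\qquad H_h=-h^2\Delta+|x|^2,$$
where $R$ does not depend on $h$. This class contains the examples of \cite{BZ,Carles07,Thomann}. The next two definitions are those of \cite{BZ,Thomann}, with the data and the time interval specified.

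\begin{defi}
(Geometric instability) Given $t_h>0$, let $L_h(R)$ be the supremum of
\begin{equation}\label{quot}
\frac{\|(u^2-u^1)(t)\|_{L^2}}{\|(u^2-u^1)(0)\|_{L^2}}
\end{equation}
over $t\in[0,t_h]$ and over the solutions $u^1,u^2$ of \eqref{GP} on $[0,t]$ with distinct data in $B_h(R)$. Equation \eqref{GP} is geometrically unstable on $[0,t_h]$ if $\limsup_{h\to0}L_h(R)=+\infty$ for some $R$.
\end{defi}

\begin{defi}
(Projective instability) Define $L_h^{\mathrm{pr}}(R)$ in the same way from
\begin{equation}\label{quotpr}
\frac{\dpr(u^2(t),u^1(t))}{\dpr(u^2(0),u^1(0))},\qquad
\dpr(f,g)=\arccos\frac{|\langle f,g\rangle|}{\|f\|_{L^2}\|g\|_{L^2}},
\end{equation}
for non-proportional data of equal $L^2$ norms. Equation \eqref{GP} is projectively unstable on $[0,t_h]$ if $\limsup_{h\to0}L^{\mathrm{pr}}_h(R)=+\infty$ for some $R$.
\end{defi}

\noindent We ask for equal norms because proportional data of different norms do not stay proportional in general, which would make the notion trivial.

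\begin{enonce}{Notations}
The $L^2$ norm is written $\|\cdot\|$, and $\hat f(\xi)=\int\e^{-i\xi\cdot y}f(y)\dd y$. The letters $c,C$ stand for positive constants, independent of $h$ and $a_h$ unless these are fixed. The relation $\alpha\lesssim\beta$ means $\alpha\le C\beta$, and $\alpha\sim\beta$ means $\alpha\lesssim\beta\lesssim\alpha$.
\end{enonce}

Set
$$\Lambda_h=\frac{|a_h|}{h}\Big(t_h+\min\big(1,\frac{t_h}{h}\big)\Big),$$
and consider the condition
\begin{equation}\label{cond}
\limsup_{h\to0}\Lambda_h=+\infty,\qquad\text{or}\qquad
a_h<0\ \text{ and }\ \limsup_{h\to0}\frac{\min(|a_h|,t_h)}{h}>0.
\end{equation}

\begin{theo}\label{thmgeom}
$(i)$ Equation \eqref{GP} is geometrically unstable on $[0,t_h]$ if and only if \eqref{cond} holds.\\
$(ii)$ Let $\kappa>0$ and assume $\Lambda_h\to+\infty$. There are $t_h^*\le t_h$ and solutions $u_h^1,u_h^2$ on $[0,t_h^*]$, with Schwartz data, such that $\|u_h^j(0)\|=\kappa$, $\|H_h^ku_h^j(0)\|\to0$ for every integer $k\ge1$, and
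$$\|(u_h^2-u_h^1)(0)\|\longrightarrow0,\qquad \|(u_h^2-u_h^1)(t_h^*)\|\longrightarrow2\kappa.$$
$(iii)$ Let $\kappa,A>0$. There are $c,R>0$ with the following property. If $|a_h|\le A$, then for all $h\in(0,1]$ and all $t>0$ there are two solutions on $[0,t]$, with data in $B_h(R)$ of norm $\kappa$, such that
$$\frac{\|(u^2-u^1)(t)\|}{\|(u^2-u^1)(0)\|}\ge\frac12\exp\Big(c\,t\min\big(1,|a_h|h^{-\frac12}\big)\Big).$$
\end{theo}

The projective distance has the same threshold.

\begin{theo}\label{thmproj}
$(i)$ Equation \eqref{GP} is projectively unstable on $[0,t_h]$ if and only if \eqref{cond} holds.\\
$(ii)$ The solutions of Theorem \ref{thmgeom} $(ii)$ can be chosen so that
$$\dpr(u_h^2(0),u_h^1(0))\longrightarrow0,\qquad
\sup_{0\le t\le t_h^*}\dpr(u_h^2(t),u_h^1(t))\longrightarrow\frac\pi2.$$
$(iii)$ The solutions of Theorem \ref{thmgeom} $(iii)$ can be chosen so that the same lower bound holds for the quotient \eqref{quotpr}.
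\end{theo}

\noindent The time scale of instability is thus exactly $h^2/|a_h|$ when $|a_h|/h\to\infty$, and exactly $h/|a_h|$ when $|a_h|/h\to0$. The sign matters only when $|a_h|\sim h$. In that case the defocusing equation is stable on bounded intervals, while the focusing one blows up in times of order $h$. The limits $2\kappa$ and $\pi/2$ are the largest possible.\\[5pt]
L. Thomann \cite{Thomann} obtains a separation of order one, for both distances, under the assumptions
$$|a_h|t_h\to+\infty,\qquad t_h\ll\log\frac1h,\qquad |a_h|\kappa^2\le c_0,\qquad h^{-1}\in\mathbb N.$$
Parts $(ii)$ remove the last three. Since $\Lambda_h\ge|a_h|t_h/h$, they gain at least a factor $h$ in the first, and by parts $(i)$ the hypothesis $\Lambda_h\to\infty$ is optimal outside the blow-up regime. For fixed $a$, the lower bound of \cite{Thomann} for \eqref{quot} is linear in $t$. Part $(iii)$ makes it exponential, for all times.\\[5pt]
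These instabilities were first studied for \eqref{GP} by N. Burq and M. Zworski \cite{BZ}, in the defocusing case. R. Carles \cite{Carles07} proved instability near the first focus for $a_h=h^{k-2}$, $1<k<3$. When $|a_h|/h\to\infty$, our proof of $(ii)$ uses the known mechanism of \cite{CCT,BZ,Carles07}, in which the Laplacian is neglected. For $a_h=h$, Carles \cite{Carles03} showed that each passage through a focus acts as a scattering operator, and he observed that weaker nonlinearities have no effect at leading order. His analysis concerns bounded times. To our knowledge, the instability at the time scale $h/|a_h|$ for $|a_h|\lesssim h$ is new, and so is the characterization \eqref{cond}.\\[5pt]
We do not determine the exponential rate beyond the threshold. For $|a_h|\le ch$ it lies between $c|a_h|h^{-1/2}$ and $C|a_h|h^{-1}$, by $(iii)$ and Proposition \ref{small}.\\[5pt]
Let us describe the method. With $u(t,x)=h^{-3/2}\phi(t/h,x/h)$, equation \eqref{GP} becomes
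\begin{equation}\label{S}
i\partial_s\phi=K_h\phi+\eps|\phi|^2\phi,\qquad K_h=-\Delta+h^2|y|^2,\qquad\eps=\frac{a_h}{h}.
\end{equation}
This change of variables is unitary and carries $H_h$ to $K_h$. The time interval becomes $[0,S]$ with $S=t_h/h$, and
$$\Lambda_h=|\eps|\big(hS+\min(1,S)\big).$$
When $|\eps|$ is large, \eqref{S} is approximated by the explicit flow
$$\NN_\sigma f=f\,\e^{-i\iota\sigma|f|^2},\qquad\sigma=|\eps|s.$$
When $\eps$ is small, the solution refocuses with period $T=\pi/(2h)$, and each passage changes it by $O(\eps)$. We show that after $\tau/|\eps|$ passages it is described by
\begin{equation}\label{CR}
i\partial_\tau G=\iota\,\TT(G),\qquad
\TT(f)=\int_\R\e^{-is\Delta}\big(|\e^{is\Delta}f|^2\e^{is\Delta}f\big)\dd s.
\end{equation}
This is the continuous resonant equation, introduced in dimension $2$ in \cite{FGH} and studied in higher dimensions in \cite{BGHS}. In dimension $2$ it is exactly the resonant system of the harmonic trap \cite{GHT}; here it appears only in the limit $h\to0$. We then show that, for radial data with frequencies in a thin shell, \eqref{CR} reduces again to $\NN_\sigma$, now on $L^2(\R)$.

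Parts $(iii)$ come from exact standing waves, which for fixed $a$ concentrate on circles like the quasimodes of \cite{Thomann}. They are unstable under angular modulations. The idea is suggested by the instability of multiple vortices for the lowest Landau level equation \cite{GGT}. Our task is to prove it for \eqref{GP}, uniformly in the degree of the vortex.

\begin{rema}
If $t_h\gtrsim h$, the stability proof uses only Propositions \ref{small} and \ref{defoc}. Parts $(i)$ then also hold with $B_h(R)$ replaced by the energy ball $\{\|(1+H_h)^{1/2}f\|\le R\}$.
\end{rema}

\section{Estimates for the flow}

Write $\|f\|_{\HH^k}=\|(1+K_h)^{k/2}f\|$ and $Df=(f,\nabla f,hyf)$, so that $\|f\|_{\HH^1}=\|Df\|$. The identity
$$\|K_hf\|^2=\|\Delta f\|^2+h^4\||y|^2f\|^2+2h^2\||y|\nabla f\|^2-6h^2\|f\|^2$$
gives $\|f\|_{\HH^2}\sim\|f\|_{H^2}+h^2\||y|^2f\|$. We denote by $\Sigma$ the space $\HH^1$ with $h=1$.

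We use the standard Cauchy theory \cite{Cazenave}. Equation \eqref{S} is locally well posed in $\HH^1$, with $D\phi\in L^4_{loc}L^3$. The $\HH^1$ norm tends to infinity if the maximal time is finite, and $\HH^2$ regularity is propagated. The mass $\|\phi\|^2$ and the energy $E=\langle K_h\phi,\phi\rangle+\frac\eps2\|\phi\|_{L^4}^4$ are conserved.

Let $U(s)=\e^{-isK_h}$ and $T=\pi/(2h)$. The eigenvalues of $K_h$ are $h(2n+3)$, with eigenfunctions of parity $(-1)^n$. Together with Mehler's formula this gives
\begin{equation}\label{mehler}
U(T)f(y)=if(-y),\qquad \|U(s)\|_{L^1\to L^\infty}\lesssim|s|^{-\frac32}\quad\text{for }|s|\le T/2.
\end{equation}
For $I=[s_0,s_1]$ of length at most $T$, set
$$X=L^\infty(I;L^2)\cap L^4(I;L^3),\qquad Z=L^4(I;L^6).$$
By \eqref{mehler}, the Strichartz estimates (see \cite{Cazenave,Carles03}) hold on $I$ with constants independent of $h$. With H\"older's inequality they give $\|U(\cdot)f\|_X\lesssim\|f\|$ and
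\begin{equation}\label{stri}
\Big\|\int_{s_0}^sU(s-s')(f_1f_2f_3)(s')\dd s'\Big\|_X
\lesssim\|f_1f_2f_3\|_{L^{\frac43}L^{\frac32}}\le\|f_1\|_Z\|f_2\|_Z\|f_3\|_X.
\end{equation}
The Gagliardo-Nirenberg inequalities yield
\begin{equation}\label{GN}
\|f\|_Z\lesssim\|Df\|_X,\qquad\|f\|_Z\lesssim\|f\|_{L^4L^4}^{\frac23}\|Df\|_X^{\frac13}.
\end{equation}
The operators $\e^{\pm2ihs}(\partial_j\pm hy_j)$ commute with $i\partial_s-K_h$, and $|D(|\phi|^2\phi)|\lesssim|\phi|^2|D\phi|$. Hence a solution of \eqref{S} on $I$ satisfies
\begin{equation}\label{Dphi}
\|D\phi\|_X\lesssim\|\phi(s_0)\|_{\HH^1}+|\eps|\,\|\phi\|_Z^2\|D\phi\|_X.
\end{equation}
Finally, let $\phi^1,\phi^2$ be two solutions for which $\eta=|\eps|(\|\phi^1\|_Z^2+\|\phi^2\|_Z^2)$ is smaller than an absolute constant. Then \eqref{stri} gives $\|\phi^2-\phi^1\|_X\lesssim\|(\phi^2-\phi^1)(s_0)\|$. Inserting this in Duhamel's formula, we get
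\begin{equation}\label{diff}
\sup_{s\in I}\|(\phi^2-\phi^1)(s)\|\le(1+C\eta)\|(\phi^2-\phi^1)(s_0)\|.
\end{equation}

\begin{prop}\label{small}
Let $R\ge1$. There are $\eps_0,C>0$, depending only on $R$, such that the following holds for $|\eps|\le\eps_0$. The solutions of \eqref{S} with $\|\phi(0)\|_{\HH^1}\le R$ are global, and $\|D\phi\|_X\le C$ on every interval of length at most $T$. Any two of them satisfy
$$\|(\phi^2-\phi^1)(s)\|\le\e^{C|\eps|(1+hs)}\|(\phi^2-\phi^1)(0)\|,\qquad s\ge0.$$
\end{prop}

\begin{proof}
Let $N(s)=\|\phi(s)\|_{\HH^1}^2$. The conservation laws and the Sobolev inequality give $N(s)\le R^2+C|\eps|(R^4+N(s)^2)$. By continuity, $N\le2R^2$ if $\eps_0$ is small, so $\phi$ is global. By \eqref{GN} and \eqref{Dphi}, $\|D\phi\|_X\lesssim R+|\eps|\|D\phi\|_X^3$, and a second continuity argument gives $\|D\phi\|_X\lesssim R$. We conclude by applying \eqref{diff}, with $\eta\lesssim|\eps|R^2$, on at most $1+s/T$ consecutive intervals.
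\end{proof}

\begin{prop}\label{defoc}
Let $R\ge1$ and $0<\eps\le R$. The solutions of \eqref{S} with $\|\phi(0)\|_{\HH^1}\le R$ are global. Any two of them satisfy, with $C$ depending only on $R$,
$$\|(\phi^2-\phi^1)(s)\|\le\e^{C(1+hs)}\|(\phi^2-\phi^1)(0)\|,\qquad s\ge0.$$
\end{prop}

\begin{proof}
The conservation laws give $\|\phi(s)\|_{\HH^1}\le C$ for all $s$. We follow the interaction Morawetz argument of \cite{CKSTT} and keep track of the potential. The densities $\rho=|\phi|^2$ and $p=\im(\bar\phi\nabla\phi)$ satisfy $\partial_s\rho=-2\operatorname{div}p$ and
$$\partial_sp_j=-2\partial_k\re(\partial_j\bar\phi\,\partial_k\phi)+\frac12\partial_j\Delta\rho-\frac\eps2\partial_j\rho^2-2h^2y_j\rho.$$
Let $w(y)=|y|$ and $M(s)=\iint\nabla w(y-z)\cdot p(y)\rho(z)\dd y\dd z$, so that $|M|\le C$. With the derivatives of $w$ evaluated at $y-z$,
\begin{align*}
M'={}&2\iint\partial_j\partial_kw\,\big[\re(\partial_j\bar\phi\,\partial_k\phi)(y)\rho(z)-p_j(y)p_k(z)\big]\\
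&+\iint\Big[-\frac12\Delta^2w+\frac\eps2\rho(y)\Delta w-2h^2y\cdot\nabla w\Big]\rho(y)\rho(z).
\end{align*}
(To justify the computation, use $(\delta^2+|y|^2)^{1/2}$ in place of $w$ and let $\delta\to0$ at the end.) The first line is nonnegative, by the convexity of $w$ and the Cauchy-Schwarz inequality after symmetrization in $(y,z)$. Since $\Delta w\ge0$ and $-\Delta^2w=8\pi\delta_0$,
$$M'\ge4\pi\|\phi\|_{L^4}^4-2h^2\|y\phi\|\|\phi\|^3\ge4\pi\|\phi\|_{L^4}^4-Ch.$$
As $hT=\pi/2$, we obtain $\|\phi\|_{L^4(I;L^4)}\le C$ whenever $|I|\le T$.

Split $I$ into a bounded number of intervals on which $\|\phi\|_{L^4L^4}\le\eta_1$. On each of them, \eqref{GN} and \eqref{Dphi} give $\|D\phi\|_X\le C+C\eta_1^{4/3}\|D\phi\|_X^{5/3}$. If $\eta_1$ is small in terms of $R$, this bounds $\|D\phi\|_X$ by continuity. Thus $\|\phi\|_Z\le C$ on $I$. Given two solutions, we can therefore split $I$ into a bounded number of intervals on which \eqref{diff} applies. The result follows by iteration.
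\end{proof}

\begin{prop}\label{short}
Let $R,L>0$. There are $S_0,C>0$, depending only on $R$ and $L$, such that the following holds if $S\le S_0$ and $|\eps|S\le L$. The solutions of \eqref{S} with $\|\phi(0)\|_{\HH^2}\le R$ exist on $[0,S]$, and there
$$\|\phi(s)-\NN_{|\eps|s}\phi(0)\|\le CS,\qquad\|(\phi^2-\phi^1)(s)\|\le C\|(\phi^2-\phi^1)(0)\|.$$
\end{prop}

\begin{proof}
From $\|\nabla f\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|\Delta f\|$ we get $\||f|^2f\|_{\HH^2}\lesssim\|f\|_{L^\infty}^2\|f\|_{\HH^2}$. The same inequality shows that $v(s)=\NN_{|\eps|s}\phi(0)$ is bounded in $\HH^2$, hence in $L^\infty$, on $[0,S]$.

As long as $\|\phi-v\|_{L^\infty}\le1$, Gronwall's lemma gives $\|\phi\|_{\HH^2}\le C$. Since $i\partial_sv=\eps|v|^2v$, we also have
$$\frac{\mathrm d}{\mathrm ds}\|\phi-v\|\le\|K_hv\|+C|\eps|\,\|\phi-v\|,$$
so that $\|\phi-v\|\le CS$. Then
$$\|\phi-v\|_{L^\infty}\lesssim\|\phi-v\|^{\frac14}\|\phi-v\|_{H^2}^{\frac34}\le CS^{\frac14}\le\frac12$$
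if $S_0$ is small. These bounds therefore hold on $[0,S]$. In particular the solutions are bounded in $L^\infty$, and the last estimate follows from Gronwall's lemma.
\end{proof}

\section{Construction of the approximate solutions}

Let $(\Psi_\sigma)$ be a flow and let $\delta>0$. We call $(f^1,f^2)$ a \emph{$\delta$-pair} for $\Psi$, with times $0<\sigma'<\sigma''$, if $\|f^1\|=\|f^2\|=1$ and
$$\|f^2-f^1\|<\delta,\qquad|\langle\Psi_{\sigma'}f^1,\Psi_{\sigma'}f^2\rangle|<\delta,\qquad|\langle\Psi_{\sigma''}f^1,\Psi_{\sigma''}f^2\rangle+1|<\delta.$$
We construct such pairs for $\NN$, then for \eqref{CR}. We then compare \eqref{CR} with \eqref{S}.

\begin{lemm}\label{ode}
Let $d\ge1$ and $\delta>0$. Every dense subspace of $L^2(\R^d)$ contains a $\delta$-pair for $\NN$.
\end{lemm}

\begin{proof}
Take disjoint sets $E_1,E_2$ of measures $\frac12,\frac16$, and subsets $E_j'\subset E_j$ with $|E_j'|=|E_j|/(1+\eta)$. The functions
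$$f^1=\mathbf 1_{E_1}+\sqrt3\,\mathbf 1_{E_2},\qquad f^2=\sqrt{1+\eta}\,\big(\mathbf 1_{E_1'}+\sqrt3\,\mathbf 1_{E_2'}\big)$$
have norm $1$, and
$$\langle\NN_\sigma f^1,\NN_\sigma f^2\rangle=\frac{\e^{i\iota\eta\sigma}+\e^{3i\iota\eta\sigma}}{2\sqrt{1+\eta}}.$$
For small $\eta>0$ they form a $\delta$-pair with times $\pi/(2\eta)$ and $\pi/\eta$. Each $\NN_\sigma$ is continuous on $L^2$, by dominated convergence. So all unit vectors close enough to $f^1,f^2$ also form a $\delta$-pair.
\end{proof}

The next lemma collects elementary properties of \eqref{CR}; compare \cite{BGHS}.

\begin{lemm}\label{CRwp}
The map $\TT$ is Lipschitz on bounded sets, from $H^1$ to $H^1$ and from $\Sigma$ to $\Sigma$. For every datum in $\Sigma$, \eqref{CR} has a unique solution $G\in\mathcal C^1(\R;\Sigma)$. The flow preserves $\|G\|$, $\|\nabla G\|$ and radial symmetry.
\end{lemm}

\begin{proof}
Estimates \eqref{stri} and \eqref{GN} hold for $h=0$ with $I=\R$. The operator $\nabla$ commutes with $\e^{is\Delta}$, and $\Gamma=y+2is\nabla=\e^{is\Delta}y\e^{-is\Delta}$ satisfies
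$$\Gamma(f_1\bar f_2f_3)=(\Gamma f_1)\bar f_2f_3-f_1\overline{\Gamma f_2}f_3+f_1\bar f_2\Gamma f_3.$$
Hence $\TT$ comes from a real-trilinear map which is bounded on $H^1$ and on $\Sigma$, and
\begin{equation}\label{tame}
\|\TT(f)\|_\Sigma\lesssim\|f\|_{H^1}^2\|f\|_\Sigma.
\end{equation}
This gives local existence and uniqueness. Radial symmetry is preserved because $\TT$ commutes with rotations.

The quantity $Q(f)=\langle\TT(f),f\rangle=\|\e^{is\Delta}f\|_{L^4L^4}^4$ is real, so $\|G\|$ is conserved. Differentiating $Q(\e^{i\sigma\Delta}f)=Q(f)$ at $\sigma=0$ gives $\im\langle\nabla\TT(f),\nabla f\rangle=0$, first for Schwartz $f$ and then by density. So $\|\nabla G\|$ is conserved, and \eqref{tame} shows that $G$ is global.
\end{proof}

To a radial $f\in H^1(\R^3)$ we associate the function $g$ on $(0,\infty)$ given by $g(|\xi|^2)=\hat f(\xi)/(4\pi^2)$. Fourier inversion, Plancherel's formula and the Cauchy-Schwarz inequality give, with $r=|y|$,
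\begin{equation}\label{radial}
f(y)=\int_0^\infty g(\omega)\frac{\sin(\sqrt\omega\,r)}{r}\dd\omega,\quad
\|f\|^2=4\pi^2\int_0^\infty|g|^2\sqrt\omega\dd\omega,\quad\|g\|_{L^1}\lesssim\|f\|_{H^1}.
\end{equation}
The kernel below is familiar from the isotropic wave kinetic equation (see \cite{EV}).

\begin{lemm}\label{kernel}
The function associated to $\TT(f)$ is
$$\omega_4\longmapsto\frac\pi2\iint W\,g(\omega_1)\overline{g(\omega_2)}g(\omega_3)\dd\omega_1\dd\omega_3,\qquad\omega_2=\omega_1+\omega_3-\omega_4,$$
where $W=\min_{1\le j\le4}\sqrt{\omega_j/\omega_4}$ if all the $\omega_j$ are positive, and $W=0$ otherwise.
\end{lemm}

\begin{proof}
Since $0\le W\le1$, both functions depend continuously on $f\in H^1$ with values in $L^1$. We may thus assume $g\in\mathcal C_0^\infty(0,\infty)$. Let $f_4$ correspond to $g_4\in\mathcal C_0^\infty(0,\infty)$, and put $k_j=\sqrt{\omega_j}$. We write $\langle\TT(f),f_4\rangle$ as a space-time integral, insert \eqref{radial} and integrate first in $s$. This gives
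$$\langle\TT(f),f_4\rangle=8\pi^2\iiint\mathcal I\,g(\omega_1)\overline{g(\omega_2)}g(\omega_3)\overline{g_4(\omega_4)}\dd\omega_1\dd\omega_3\dd\omega_4,$$
with $\mathcal I=\int_0^\infty r^{-2}\prod_{j=1}^4\sin(k_jr)\dd r$. Now
$$\frac{\sin(kr)\sin(k'r)}{r}=\frac12\int_{|k-k'|}^{k+k'}\sin(\ell r)\dd\ell,$$
so Plancherel's formula for the sine transform gives
$$\mathcal I=\frac\pi8\,\Big|\big[|k_1-k_3|,k_1+k_3\big]\cap\big[|k_2-k_4|,k_2+k_4\big]\Big|.$$
As $k_1^2+k_3^2=k_2^2+k_4^2$, the squares of the endpoints have the same sum for the two intervals. One interval therefore contains the other. Their lengths are $2\min(k_1,k_3)$ and $2\min(k_2,k_4)$, so $\mathcal I=\frac\pi4\min_jk_j$. The lemma follows from the expression of the $L^2$ norm in \eqref{radial}.
\end{proof}

\begin{prop}\label{CRpair}
For every $\delta>0$, the flow of \eqref{CR} has a $\delta$-pair of Schwartz functions.
\end{prop}

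\begin{proof}
Let $\mathcal F$ be the unitary Fourier transform on $\R$. Take $\gamma_0\in\mathcal C_0^\infty(\R)$ with $\|\gamma_0\|=1$, and set $\gamma(\sigma)=\mathcal F\NN_\sigma\mathcal F^{-1}\gamma_0$. This function is smooth in $\sigma$ with values in $\mathcal S(\R)$, and
$$i\partial_\sigma\gamma(\nu_4)=\frac{\iota}{2\pi}\iint\gamma(\nu_1)\overline{\gamma(\nu_2)}\gamma(\nu_3)\dd\nu_1\dd\nu_3,\qquad\nu_2=\nu_1+\nu_3-\nu_4.$$
For large $\Omega$, let $G_\Omega$ be the radial solution of \eqref{CR} whose associated function $g_\Omega$ has the initial value $(2\pi)^{-1}\omega^{-1/4}\gamma_0(\omega-\Omega)$. Then $G_\Omega(0)$ is a Schwartz function of norm $1$. Extend $g_\Omega$ by $0$ for $\omega\le0$, and set
$$\gamma_\Omega(\sigma,\nu)=2\pi\,\Omega^{\frac14}\,g_\Omega(4\sqrt\Omega\,\sigma,\Omega+\nu).$$
By \eqref{radial} and Lemmas \ref{CRwp} and \ref{kernel}, $\gamma_\Omega\in\mathcal C^1(\R;L^1)$ solves the same equation as $\gamma$, with an extra factor $W_\Omega=W(\Omega+\nu_1,\dots,\Omega+\nu_4)$ in the integral. We have $0\le W_\Omega\le1$, and $W_\Omega\to1$ pointwise as $\Omega\to\infty$.

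Fix $\sigma_1>0$ and let $d(\sigma)=\|(\gamma_\Omega-\gamma)(\sigma)\|_{L^1}$. For $0\le\sigma\le\sigma_1$,
$$d(\sigma)\le d(0)+C\int_0^\sigma(1+d)^2d+\int_0^{\sigma_1}\!\!\iiint(1-W_\Omega)\,|\gamma(\nu_1)\gamma(\nu_2)\gamma(\nu_3)|,$$
with $C$ independent of $\Omega$. The first and last terms tend to $0$ by dominated convergence. Gronwall's lemma and a continuity argument give $d\to0$ uniformly on $[0,\sigma_1]$.

It follows that $\tilde\gamma_\Omega(\sigma)=(1+\nu/\Omega)_+^{1/4}\gamma_\Omega(\sigma)$ tends to $\gamma(\sigma)$ in $L^1_{loc}$. By \eqref{radial}, $G_\Omega(4\sqrt\Omega\sigma)$ is sent to $\tilde\gamma_\Omega(\sigma)$ by a linear isometry which depends only on $\Omega$. In particular $\|\tilde\gamma_\Omega(\sigma)\|=1=\|\gamma(\sigma)\|$, so the convergence holds in $L^2$. For two data $\gamma_0^1,\gamma_0^2$ and every $\sigma\ge0$ we deduce
$$\big\langle G^1_\Omega(4\sqrt\Omega\sigma),G^2_\Omega(4\sqrt\Omega\sigma)\big\rangle\longrightarrow\big\langle\NN_\sigma\mathcal F^{-1}\gamma_0^1,\NN_\sigma\mathcal F^{-1}\gamma_0^2\big\rangle.$$
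It remains to apply Lemma \ref{ode} to the subspace $\mathcal F^{-1}\mathcal C_0^\infty(\R)$ and to fix $\Omega$ large enough.
\end{proof}

In the next statement no relation between $h$ and $\eps$ is assumed.

\begin{prop}\label{aver}
Fix $f\in\Sigma$ and $\tau>0$. Let $G$ and $\phi$ solve \eqref{CR} and \eqref{S} with datum $f$, and let $n=\lfloor\tau/|\eps|\rfloor$. Then
$$\|U(-nT)\phi(nT)-G(\tau)\|\longrightarrow0\qquad\text{when }(h,\eps)\longrightarrow(0,0).$$
\end{prop}

\begin{proof}
Let $P$ be the flow of \eqref{S} at time $T$, followed by $U(-T)$. By \eqref{mehler}, $U(T)$ commutes with the nonlinearity and with the flow, so $U(-nT)\phi(nT)=P^nf$. The set $\mathcal K=G([0,\tau])$ is compact in $\Sigma$, hence bounded in $\HH^1$ uniformly in $h$.

Let $g\in\mathcal K$ and let $\phi_g$ be the solution with datum $g$. Proposition \ref{small} and \eqref{stri} give $\|\phi_g-U(\cdot)g\|_X\lesssim|\eps|$ on $[0,T]$. A second use of \eqref{stri} in Duhamel's formula gives
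$$\|Pg-g+i\eps\TT_h(g)\|\lesssim\eps^2,\qquad
\TT_h(g)=\int_{-T/2}^{T/2}U(-s)\big(|U(s)g|^2U(s)g\big)\dd s.$$
We have shifted the interval of integration, since the integrand is $T$-periodic.

We claim that $\TT_h\to\TT$ in $L^2$, uniformly on $\mathcal K$. By \eqref{stri} these maps are uniformly Lipschitz from bounded sets of $\Sigma$ to $L^2$, so it suffices to consider a fixed Schwartz function $g$. The integrand has norm $\|U(s)g\|_{L^6}^3\lesssim(1+|s|)^{-3}$ for $|s|\le T/2$, by \eqref{mehler}, interpolation and the Sobolev inequality. For fixed $s$, Duhamel's formula gives $\|U(s)g-\e^{is\Delta}g\|=O(h^2)$. Thus $U(s)\to\e^{is\Delta}$ strongly on $L^2$. Since $U(s)g$ is bounded in $H^2$, it also converges in $L^6$. The integrand therefore converges for each $s$, and the claim follows by dominated convergence.

Set $G_k=G(k|\eps|)$. Then $\|G_{k+1}-G_k+i\eps\TT(G_k)\|\lesssim\eps^2$, so $\|PG_k-G_{k+1}\|=o(\eps)$ uniformly in $k<n$. The functions $PG_k$ and $G_{k+1}$ lie in a fixed ball of $\HH^1$. By Proposition \ref{small}, the maps $P^j$ with $j\le n$ are uniformly Lipschitz for the $L^2$ norm on this ball. Hence
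$$\|P^nf-G_n\|\le\sum_{k=0}^{n-1}\|P^{n-k-1}(PG_k)-P^{n-k-1}G_{k+1}\|\le n\,o(\eps)=o(1).$$
As $G_n\to G(\tau)$, the proof is complete.
\end{proof}

\section{Construction of unstable standing waves}

Here we use another scaling. With $u(t,x)=\kappa h^{-3/4}\psi(t,x/\sqrt h)$, equation \eqref{GP} reads
\begin{equation}\label{psi}
i\partial_t\psi=H\psi+b|\psi|^2\psi,\qquad H=-\Delta+|y|^2,\qquad b=a_h\kappa^2h^{-\frac12}.
\end{equation}
Let $(r,\theta,y_3)$ be cylindrical coordinates. For $n\ge1$, let $Y_n$ be the space of the $f\in\Sigma$ of the form $\e^{in\theta}F(r,y_3)$. On such functions, $A_n=H-2n-3$ has spectrum $\{0,2,4,\dots\}$, and its kernel is spanned by the unit vector
$$e_n=(\pi^{\frac32}n!)^{-\frac12}\,r^n\e^{in\theta}\e^{-|y|^2/2}.$$
We give $Y_n$ the norm $\|f\|_n^2=\|f\|^2+\langle A_nf,f\rangle$. On the orthogonal complement of $e_n$, the inverse of $A_n$ has norm at most $\frac32$ from $Y_n^*$ to $Y_n$.

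\begin{lemm}\label{L4}
For $f\in Y_n$ we have $\|f\|_{L^4}^4\le Cn^{-1/2}\|f\|_n^4$ and $\|f\|_{L^6}\le C\|f\|_n$, with $C$ independent of $n$.
\end{lemm}

\begin{proof}
We have
$$\int_{\R^3}|\partial_rF|^2+|\partial_3F|^2+\Big(\big(\frac nr-r\big)^2+y_3^2\Big)|F|^2=\|f\|_n^2+2\|f\|^2\le3\|f\|_n^2.$$
The $L^6$ bound is the Sobolev inequality for $|F|$. Distinguishing $r^2\ge n/2$ and $r^2<n/2$, we see that $n/r^2\le2+4(n/r-r)^2$. Hence $\|F/r\|\lesssim n^{-1/2}\|f\|_n$. Moreover
$$\sup_r\,r|F|^2\le2\int_0^\infty|F\partial_rF|\,r\dd r,\qquad\sup_{y_3}|F|^2\le2\int_\R|F\partial_3F|\dd y_3.$$
We multiply these inequalities and integrate with respect to $\mathrm dr\dd y_3$. This gives $\|f\|_{L^4}^4\lesssim\|F\|\|\partial_rF\|\|F/r\|\|\partial_3F\|$, with norms in $L^2(\R^3)$, and the $L^4$ bound follows.
\end{proof}

\begin{prop}\label{ring}
There are absolute constants $m_0,\beta_0,c,C>0$ with the following property. Let $m\ge m_0$ be an integer with $0<\beta:=|b|m^{-1/2}\le\beta_0$. Then \eqref{psi} has a solution $\e^{-i\omega t}\Phi$ with $\Phi\in Y_m$, $\|\Phi\|=1$ and $\|H\Phi\|\le Cm$. The linearized equation
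\begin{equation}\label{lin}
i\partial_tw=(H-\omega+2b|\Phi|^2)w+b\Phi^2\bar w
\end{equation}
has a solution in the domain of $H$ such that $\langle w(t),\Phi\rangle=0$, $\|w(0)\|=1$ and $\|w(t)\|\ge\e^{c\beta t}$ for $t\ge0$.
\end{prop}

\begin{proof}
\emph{The standing wave.} Write $\omega=2m+3+\mu$ and $\Phi=(1-\|v\|^2)^{1/2}e_m+v$, where $v\perp e_m$ and $\e^{-im\theta}v$ is real. If $\Pi^\perp$ is the projection on $e_m^\perp$, the equation $H\Phi+b|\Phi|^2\Phi=\omega\Phi$ is equivalent to
$$\mu=\frac{b\,\langle|\Phi|^2\Phi,e_m\rangle}{(1-\|v\|^2)^{1/2}},\qquad v=A_m^{-1}\Pi^\perp\big(\mu v-b|\Phi|^2\Phi\big).$$
Insert the first equation in the second. By Lemma \ref{L4}, on the ball $\|v\|_m\le\frac12$ the resulting map has size $O(\beta)$ and Lipschitz constant $O(\beta)$. It has a fixed point if $\beta_0$ is small, and
\begin{equation}\label{Phi}
\|\Phi-e_m\|_m\lesssim\beta,\qquad\mu=bI_m+O(\beta^2),
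\end{equation}
where
$$I_n=\int|e_m|^2|e_n|^2=(2\pi)^{-\frac32}\,2^{-m-n}\binom{m+n}{m}.$$
By Stirling's formula, $|b|I_m\sim\beta$. The $L^6$ bound gives $\|H\Phi\|\le|\omega|+C|b|\le Cm$. In particular $\Phi\in L^\infty$.

\emph{The growing mode.} Let $j=\lfloor\sqrt m\rfloor$. We look for $w=\e^{-i\lambda t}p+\e^{i\bar\lambda t}\bar q$ with $p\in Y_{m+j}$, $\bar q\in Y_{m-j}$ and $\lambda=2j+bI_mz$, where $z\in\mathbb C$, $|z|\le2$. This function solves \eqref{lin} if
\begin{equation}\label{sys}
\begin{aligned}
A_{m+j}\,p+(2b|\Phi|^2-\mu-bI_mz)\,p+b\Phi^2q&=0,\\
A_{m-j}\,q+(2b|\Phi|^2-\mu+bI_mz)\,q+b\bar\Phi^2p&=0.
\end{aligned}
\end{equation}
On $\mathcal Y=Y_{m+j}\times\overline{Y_{m-j}}$, the operator $\operatorname{diag}(A_{m+j},A_{m-j})$ has a kernel spanned by $(e_{m+j},0)$ and $(0,\bar e_{m-j})$. By Lemma \ref{L4}, the other terms of \eqref{sys} have norm $O(\beta)$ from $\mathcal Y$ to $\mathcal Y^*$.

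Project \eqref{sys} on the orthogonal complement of this kernel. A Neumann series expresses the orthogonal component of $(p,q)$ as a linear function of its component in the kernel, of norm $O(\beta)$ and holomorphic in $z$. Insert it in the projection of \eqref{sys} on the kernel, use \eqref{Phi} and divide by $bI_m$. We find that \eqref{sys} has a nonzero solution as soon as
\begin{equation}\label{det}
\det\left[\begin{pmatrix}2I_{m+j}/I_m-1-z&J/I_m\\ J/I_m&2I_{m-j}/I_m-1+z\end{pmatrix}+\mathcal E(z)\right]=0.
\end{equation}
Here $J=\int e_m^2\bar e_{m+j}\bar e_{m-j}>0$, and $\mathcal E(z)=O(\beta)$ is holomorphic. We compute
$$\frac{I_{m+j}}{I_m}=\prod_{k=1}^j\frac{2m+k}{2m+2k},\qquad
\frac{I_{m-j}}{I_m}=\prod_{k=0}^{j-1}\frac{2m-2k}{2m-k},\qquad
\frac{J^2}{I_m^2}=\prod_{k=1}^j\frac{m-k+1}{m+k}.$$
As $m\to\infty$, these products tend to $\varrho$, $\varrho$ and $\varrho^4$, where $\varrho=\e^{-1/4}$. So when $m\to\infty$ and $\beta\to0$, the determinant converges uniformly on $|z|\le2$ to $-z^2-\alpha^2$, with $\alpha^2=\varrho^4-(2\varrho-1)^2$. Since $0<2\varrho-1<\varrho^2<1$, we can take $\alpha\in(0,1)$.

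By Rouch\'e's theorem, if $m_0$ is large and $\beta_0$ is small, \eqref{det} has a root within $\alpha/2$ of each of the points $\pm i\alpha$. For one of them, $\im\lambda\ge\frac\alpha2|b|I_m\ge c\beta$. By \eqref{sys} and $\Phi\in L^\infty$, the functions $p,q$ are in the domain of $H$. Finally $p$, $\bar q$ and $\Phi$ have distinct angular momenta, so they are orthogonal. Thus $w(t)\perp\Phi$ and $\|w(t)\|=\e^{t\im\lambda}\|w(0)\|$.
\end{proof}

\section{Geometric instability}

\begin{proof}[Proof of Theorem \ref{thmgeom} (ii)]
Replacing $u$ by $u/\kappa$ and $a_h$ by $\kappa^2a_h$, we may assume $\kappa=1$. We prove the following claim.

\emph{For every $\delta>0$ and all small enough $h$, the flow of \eqref{S} has a $\delta$-pair $(f^1,f^2)$ of Schwartz functions, with times at most $S$, such that $\|K_h^kf^j\|<\delta$ for $1\le k\le1/\delta$.}

The result follows by letting $\delta=\delta_h$ tend to $0$ slowly enough, with $t_h^*/h$ the second time of the pair.

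It suffices to show that every sequence $h\to0$ has a subsequence along which the claim holds. For $\ell>0$, the dilation $\phi(s,y)=\ell^{3/2}\tilde\phi(\ell^2s,\ell y)$ is unitary. It transforms \eqref{S} into the same equation with parameters
$$\tilde h=\ell^{-2}h,\qquad\tilde\eps=\ell\eps,\qquad\tilde S=\ell^2S,$$
and $\|K_h^k\phi(0)\|=\ell^{2k}\|K_{\tilde h}^k\tilde\phi(0)\|$. We shall take fixed Schwartz data for $\tilde\phi$, and $\ell=\ell_h\to0$ with $\tilde h\to0$. The last condition of the claim then holds for small $h$. After extraction, there are two cases.

\emph{Case 1: $|\eps|\min(1,S)\to\infty$.} Let $\ell\to0$ so slowly that $\tilde h\to0$ and $\ell^3|\eps|\min(1,S)\to\infty$. Then $|\tilde\eps|\to\infty$ and $|\tilde\eps|\tilde S\to\infty$. By Lemma \ref{ode}, $\NN$ has a $\delta$-pair in $\mathcal S(\R^3)$, with times $\sigma',\sigma''$. Apply Proposition \ref{short} on $[0,\sigma''/|\tilde\eps|]$. For small $h$, the same functions form a $\delta$-pair for the rescaled equation, with times $\sigma'/|\tilde\eps|<\sigma''/|\tilde\eps|\le\tilde S$.

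\emph{Case 2: $|\eps|\min(1,S)$ is bounded.} Then $|\eps|hS\to\infty$. This forces $S>1$ for small $h$, so $\eps$ is bounded. Let $\ell\to0$ so slowly that $\tilde h\to0$ and $\ell|\eps|hS\to\infty$. Then $\tilde\eps\to0$ and $|\tilde\eps|\tilde h\tilde S\to\infty$. By Proposition \ref{CRpair}, \eqref{CR} has a Schwartz $\delta$-pair, with times $\tau',\tau''$. Apply Proposition \ref{aver}, and recall that $U$ is unitary. For small $h$, the same functions form a $\delta$-pair for the rescaled equation, with times
$$\frac{\pi}{2\tilde h}\Big\lfloor\frac{\tau'}{|\tilde\eps|}\Big\rfloor<\frac{\pi}{2\tilde h}\Big\lfloor\frac{\tau''}{|\tilde\eps|}\Big\rfloor\le\tilde S.$$
This proves the claim.
\end{proof}

The second alternative in \eqref{cond} is due to blow-up. For an $\HH^2$ solution $\phi\ne0$ of \eqref{S}, write
\begin{equation}\label{decomp}
i\partial_s\phi=\omega(s)\phi+\zeta(s),\qquad\zeta(s)\perp\phi(s).
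\end{equation}

\begin{lemm}\label{blow}
Let $c_1>0$. There is $B>0$ such that, for all $h\le1$ and $\eps\le-c_1$, the solution of \eqref{S} with datum $B\e^{-|y|^2}$ has a maximal time $s^*\le c_1$. Moreover $\zeta(0)\ne0$ and $\sup_{0\le s<s^*}\|\zeta(s)\|=+\infty$.
\end{lemm}

\begin{proof}
We use Glassey's argument \cite{Glassey}. The function $V(s)=\|y\phi(s)\|^2$ satisfies $V'(0)=0$ and
$$V''=8E+2\eps\|\phi\|_{L^4}^4-16h^2V\le8E.$$
Here $V(0)=CB^2$ and $E\le CB^2-cc_1B^4$. If $B$ is large, $V(0)+4Ec_1^2<0$, and so $s^*\le c_1$. The equation shows that $\partial_s\phi(0)$ is not a multiple of $\e^{-|y|^2}$, so $\zeta(0)\ne0$.

Now fix $h$ and $\eps$. By conservation of the energy, $\|\phi\|_{L^4}\to\infty$ as $s\to s^*$. The scalar product of \eqref{decomp} with $\phi$ gives $\omega\|\phi\|^2=E+\frac\eps2\|\phi\|_{L^4}^4$. Hence $\omega$ is real, and $|\omega|\sim\|\phi\|_{L^4}^4$ near $s^*$.

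Assume that $\zeta$ is bounded in $L^2$. Then $\exp(i\int_0^s\omega)\phi(s)$ has a bounded derivative, so it converges in $L^2$ as $s\to s^*$. Its limit has norm $\|\phi(0)\|>0$. But $\omega\phi=K_h\phi+\eps|\phi|^2\phi-\zeta$, so for every test function $\chi$,
$$|\langle\phi,\chi\rangle|\le C_\chi\frac{1+\|\phi\|_{L^4}^3}{|\omega|}\longrightarrow0.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeom} (i)]
If $\limsup\Lambda_h=\infty$, we apply $(ii)$ along a subsequence. If the second alternative of \eqref{cond} holds, there is $c_1>0$ such that $\eps\le-c_1$ and $S\ge c_1$ along a subsequence. Take $\phi$ from Lemma \ref{blow}, and set $\phi^1=\phi$, $\phi^2=\phi(\cdot+\eta)$. For small $\eta$, both data lie in a ball of $\HH^2$ whose radius $R$ depends only on $B$. As $\eta\to0$, the quotient \eqref{quot} at a time $s<s^*$ tends to
$$\frac{\|\partial_s\phi(s)\|}{\|\partial_s\phi(0)\|}\ge\frac{\|\zeta(s)\|}{\|\partial_s\phi(0)\|}.$$
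Therefore $L_h(R)=+\infty$.

Conversely, assume that \eqref{cond} fails, and fix $R$. Then $\Lambda_h$ is bounded for small $h$. It is enough to bound $L_h(R)$ along any sequence $h\to0$ on which $|\eps|$ has a limit $\eps_\infty\in[0,\infty]$.
\begin{itemize}
\item If $\eps_\infty=0$, Proposition \ref{small} gives $L_h(R)\le\e^{C(|\eps|+\Lambda_h)}$.
\item If $0<\eps_\infty<\infty$ and $a_h>0$, then $hS\le\Lambda_h/|\eps|$ is bounded, and Proposition \ref{defoc} applies.
\item If $0<\eps_\infty<\infty$ and $a_h<0$, then $\min(|\eps|,S)\to0$, so $S\to0$. If $\eps_\infty=\infty$, then $\min(1,S)\le\Lambda_h/|\eps|$, so again $S\to0$. In both cases $|\eps|S\le\Lambda_h$ for small $h$, and Proposition \ref{short} applies.
\end{itemize}
In each case $L_h(R)$ is bounded for small $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeom} (iii)]
Let $m$ be the smallest integer with $m\ge\max(m_0,b^2/\beta_0^2)$. Then
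$$c\min(1,|b|)\le\beta\le\beta_0,\qquad hm\le C(1+A^2\kappa^4).$$
Take $\Phi$ and $w$ from Proposition \ref{ring}. Let $\psi_\eta$ solve \eqref{psi} with datum $(\cos\eta)\Phi+(\sin\eta)w(0)$, which has norm $1$. In the scaling \eqref{psi}, $H_h$ becomes $hH$. For small $\eta$, the corresponding data for \eqref{GP} thus have norm $\kappa$ and lie in $B_h(R)$, with $R$ depending only on $A$ and $\kappa$.

The domain of $H$ is an algebra, so the flow of \eqref{psi} is smooth on it. For fixed $h$ and $t$, and for small $\eta$, the solution $\psi_\eta$ therefore exists on $[0,t]$ and
\begin{equation}\label{expan}
\psi_\eta(t)=\e^{-i\omega t}\big(\Phi+\eta\,w(t)\big)+o(\eta)\quad\text{in }L^2.
\end{equation}
As $\eta\to0$, the quotient \eqref{quot} for $\psi_0$ and $\psi_\eta$ tends to $\|w(t)\|\ge\e^{c\beta t}$. Since $b=a_h\kappa^2h^{-1/2}$, this is the required bound.
\end{proof}

\section{Projective instability}

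Let $f,g$ be unit vectors, and let $g^\perp$ be the component of $g$ orthogonal to $f$. Then
\begin{equation}\label{dpr}
\sin\dpr(f,g)=\|g^\perp\|,\qquad2\sin\frac{\dpr(f,g)}{2}=\min_{\theta\in\R}\|f-\e^{i\theta}g\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmproj}]
$(ii)$ The solutions of Theorem \ref{thmgeom} $(ii)$ come from $\delta_h$-pairs with $\delta_h\to0$. Their projective distance tends to $0$ at the initial time, and to $\arccos0=\pi/2$ at the first time of the pair.

$(iii)$ For small $\eta>0$ we have $\dpr(\psi_\eta(0),\psi_0(0))=\eta$. Since $w(t)\perp\Phi$, \eqref{expan} and \eqref{dpr} give $\dpr(\psi_\eta(t),\psi_0(t))=\eta\|w(t)\|+o(\eta)$. So the quotient \eqref{quotpr} also tends to $\|w(t)\|$.

$(i)$ The flow preserves the $L^2$ norm and commutes with multiplication by $\e^{i\theta}$, which leaves $B_h(R)$ invariant. The second formula in \eqref{dpr} thus gives $L_h^{\mathrm{pr}}(R)\le\frac\pi2L_h(R)$. By Theorem \ref{thmgeom} $(i)$, projective instability implies \eqref{cond}.

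Conversely, if $\limsup\Lambda_h=\infty$, we apply $(ii)$ along a subsequence. Under the second alternative of \eqref{cond}, we take again the solutions $\phi$ and $\phi(\cdot+\eta)$, with $\phi$ given by Lemma \ref{blow}. They have equal norms. By \eqref{decomp} and \eqref{dpr}, the quotient \eqref{quotpr} at a time $s<s^*$ tends to $\|\zeta(s)\|/\|\zeta(0)\|$ as $\eta\to0$. This is unbounded in $s$, so $L_h^{\mathrm{pr}}(R)=+\infty$.
\end{proof}

\backmatter

\begin{thebibliography}{99}

\bibitem{BGHS} T. Buckmaster, P. Germain, Z. Hani and J. Shatah, \emph{Analysis of the (CR) equation in higher dimensions}, arXiv:1610.05736.

\bibitem{BZ} N. Burq and M. Zworski, \emph{Instability for the semiclassical non-linear Schr\"odinger equation}, Comm. Math. Phys. 260 (2005).

\bibitem{Carles03} R. Carles, \emph{Semi-classical Schr\"odinger equations with harmonic potential and nonlinear perturbation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), arXiv:math/0702656.

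\bibitem{Carles07} R. Carles, \emph{Geometric optics and instability for semi-classical Schr\"odinger equations}, Arch. Ration. Mech. Anal. 183 (2007), arXiv:math/0505468.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{EV} M. Escobedo and J. J. L. Vel\'azquez, \emph{On the theory of weak turbulence for the nonlinear Schr\"odinger equation}, Mem. Amer. Math. Soc. 238 (2015).

\bibitem{FGH} E. Faou, P. Germain and Z. Hani, \emph{The weakly nonlinear large-box limit of the 2D cubic nonlinear Schr\"odinger equation}, J. Amer. Math. Soc. 29 (2016).

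\bibitem{GGT} P. G\'erard, P. Germain and L. Thomann, \emph{On the cubic lowest Landau level equation}, Arch. Ration. Mech. Anal. 231 (2019), arXiv:1709.04276.

\bibitem{GHT} P. Germain, Z. Hani and L. Thomann, \emph{On the continuous resonant equation for NLS: I. Deterministic analysis}, J. Math. Pures Appl. 105 (2016), arXiv:1501.03760.

\bibitem{Glassey} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977).

\bibitem{Thomann} L. Thomann, \emph{Geometric and projective instability for the Gross-Pitaevski equation}, arXiv:math/0609807.

\end{thebibliography}

\end{document}
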